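# The Scharfetter–Gummel scheme for the Keller–Segel system: convergence up to blow-up and the exact critical mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear Scharfetter–Gummel finite-volume scheme for the planar Keller–Segel system converges on the whole maximal existence interval. This holds for every mass and every finite-entropy datum, on any polygon, with no CFL condition. We also prove Moser's inequality for two-point finite volumes with the optimal exponent. It follows that on quasi-uniform meshes the scheme has exactly the critical mass of the PDE.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be the interior of a simple polygon, not necessarily convex, with smallest interior angle $\theta$. For $\varepsilon\ge0$ consider

$$u_t=\operatorname{div}(\nabla u-u\nabla v),\qquad \varepsilon v_t=\Delta v-v+u, \tag{KS}$$

with no-flux boundary conditions. The mass $M=\int u$ is conserved. Solutions are global if $M<4\theta$ [GZ] (see also [NSY]), while solutions of larger mass may blow up. We ask whether a finite-volume scheme converges for all subcritical masses, and more generally for as long as the solution exists, without assuming that the solution is smooth.

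### Previous results

- **Convergence without smoothness assumptions.** Filbet [F] proved convergence of an upwind scheme for the parabolic–elliptic system when the mass is below a smallness threshold coming from a discrete Sobolev inequality.
- **Error estimates.** These allow large mass and give rates, but assume a sufficiently regular solution [S, ZS, CLS]. In addition, [ZS] assumes a priori bounds on the discrete solution, and [CLS] assumes $\Delta t\le Ch$.
- **Bounds for $M<4\theta$.** These were proved for conforming finite elements in [GR]. The polygon must be convex, the data must lie in $H^1\times H^2$, and $\Delta t/h^2$ must be small depending on the data and the final time.
- **Discrete Trudinger inequality.** Herda, Trescases and Zurek [HTZ] recently proved one for piecewise constant functions, on general meshes in any dimension, and applied it to the discrete Keller–Segel energy. Their exponent depends on the mesh regularity. They investigate the optimal exponent numerically.
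- **Scharfetter–Gummel (SG) schemes for aggregation.** Convergence is known for Lipschitz kernels [SS, HST] and for certain bounded kernels [JLS]. The kernel of (KS) is logarithmic.

### What is new

1. **Theorem 1:** unconditional convergence up to the blow-up time, for all masses, all finite-entropy data and all $\varepsilon\ge0$. The scheme also determines the blow-up time.
2. **Theorem 2:** the optimal finite-volume Moser exponent, endpoint included, on all quasi-uniform admissible planar meshes.
3. **Theorem 3:** bounds uniform in time and in the discretization for all $M<4\theta$, and optimality of this threshold.

We prove no convergence rates and make no claim after blow-up.

The key idea comes from Jüngel, Sun and Xhahysa [JSX], who study a memristor model. They show that the SG flux hides a Fisher information up to a cross term, and that the discrete potential equation controls this cross term. Their interaction is repulsive, so the cross term has a good sign and the free energy is coercive. Both properties fail here for large mass.

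We derive their edge estimate with the exact continuum constants (Lemma 4), and close it with a stopping time that replaces the free energy. The exact constants then give strong convergence uniformly in time. Theorem 2 is proved by a separate duality argument.

## 2. Setting and results

Write $\langle\cdot,\cdot\rangle$ for the $L^2(\Omega)$ pairing, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\bar w$ for the mean of $w$, and $Q_T=(0,T)\times\Omega$. Let $A=1-\Delta$ be the Neumann operator on $L^2$, and let

$$H(u)=\int_\Omega(u\log u-u+1).$$

The data satisfy $u_0\ge0$, $M=\int u_0>0$, $H(u_0)<\infty$ and $v_0\in H^1$.

A **solution on $[0,T]$** is a pair $(u,v)$ with the following properties.

- $u\ge0$ is weakly continuous from $[0,T]$ to $L^1$, $H(u)$ is bounded, and $\sqrt u\in L^2(0,T;H^1)$. In particular $u\in L^2(Q_T)$.
- $v\in L^2(0,T;\operatorname{dom}A)\cap L^\infty(0,T;H^1)$ solves $\varepsilon v_t+Av=u$, with $v(0)=v_0$ if $\varepsilon>0$.
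- For all $t\le T$ and $\varphi\in C^\infty(\mathbb R^2)$,
$$\langle u(t)-u_0,\varphi\rangle=-\int_0^t\langle\nabla u-u\nabla v,\nabla\varphi\rangle. \tag{2.1}$$

### Meshes

An admissible mesh [EGH] is a finite partition of $\Omega$ into open convex polygons $K$, with points $x_K\in K$, such that $x_L-x_K$ is orthogonal to every common edge $\sigma=\bar K\cap\bar L$. Orient each interior edge from $K$ to $L$, and put

$$d_\sigma=|x_L-x_K|,\quad \nu_\sigma=\frac{x_L-x_K}{d_\sigma},\quad \tau_\sigma=\frac{|\sigma|}{d_\sigma},\quad D_\sigma w=w_L-w_K .$$

Let $h=\max\operatorname{diam}K$, and let $d_{K\sigma}$ be the distance from $x_K$ to the line containing $\sigma$. We use two regularity conditions, with fixed $\xi,\zeta>0$.

- **(M1)** $d_{K\sigma}\ge\xi d_\sigma$ for every interior edge $\sigma$ of every cell $K$.
- **(M2)** $B_{\zeta h}(x_K)\subset K$ for every cell $K$.

Condition (M1) allows graded and anisotropic meshes. The quasi-uniformity condition (M2) implies (M1). Every polygon has meshes satisfying (M2) with $h\to0$: refine an acute triangulation [Ma] by repeated midpoint subdivision and use circumcentres.

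Let $X_h$ be the space of cellwise constant functions and $\Pi$ the cell-averaging operator. For continuous $\varphi$, put $\varphi_h=(\varphi(x_K))_K$. Sums over $\sigma$ run over interior edges. Define

$$[w,z]=\sum_\sigma\tau_\sigma D_\sigma w\,D_\sigma z=\langle-\Delta_hw,z\rangle,\qquad A_h=1-\Delta_h,$$

$$|w|_h^2=[w,w],\qquad \|w\|_h^2=|w|_h^2+\|w\|_2^2,\qquad I(u)=|\sqrt u|_h^2 .$$

### The scheme

Let $\delta>0$ be the time step, $t_n=n\delta$, and $\mathsf B(s)=s/(e^s-1)$ with $\mathsf B(0)=1$. Given $u^{n-1},v^{n-1}\in X_h$, solve

$$\varepsilon\,\frac{v^n-v^{n-1}}\delta+A_hv^n=u^{n-1}, \tag{2.2}$$

$$\Big\langle\frac{u^n-u^{n-1}}\delta,\varphi\Big\rangle+\sum_\sigma\tau_\sigma J^n_\sigma D_\sigma\varphi=0\qquad\text{for all }\varphi\in X_h, \tag{2.3}$$

where

$$J_\sigma^n=\mathsf B(D_\sigma v^n)u_L^n-\mathsf B(-D_\sigma v^n)u_K^n.$$

Both steps are linear. The matrix in (2.3) is irreducible, with nonpositive off-diagonal entries and positive column sums. So the scheme is uniquely solvable and conserves mass. If $0\le u^0\not\equiv0$, then $u^n>0$ for $n\ge1$.

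Consider a sequence of discretizations satisfying (M1), with $h_m\to0$, $\delta_m\to0$, and parameters $0\le\varepsilon_m\to\varepsilon$ in (2.2). No relation between these three sequences is assumed. The discrete data must satisfy

$$\begin{gathered}0\le u_m^0\to u_0\text{ in }L^1,\qquad H(u_m^0)\to H(u_0),\qquad\delta_m\|u_m^0\|_2^2\to0,\\ v_m^0\to v_0\text{ in }L^2,\qquad\sup_m\|v_m^0\|_h<\infty.\end{gathered}\tag{D}$$

One can always take $u_m^0=\Pi\min(u_0,\delta_m^{-1/2})$, or simply $\Pi u_0$ if $u_0\in L^2$. A choice of $v_m^0$ is given after Lemma 9.

On $(t_{n-1},t_n]$ set $u_m=u^n$, $v_m=v^n$ and $\check u_m=u^{n-1}$, with $u_m(0)=u_m^0$. The function

$$S_m(t)=\int_0^t\|\check u_m\|_2^2$$

is continuous and strictly increasing. Define the computable stopping time $T_m(R)$ by $S_m(T_m(R))=R$.

**Theorem 1 (convergence up to blow-up).** Problem (KS) has a unique maximal solution $(u,v)$, defined on $[0,T^*)$ with $0<T^*\le\infty$. Under (M1) and (D), the following hold for the whole sequence.

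(a) For every $T<T^*$, we have $u_m\to u$ and $v_m\to v$ in $L^2(Q_T)$. Moreover,

$$\sup_{t\le T}\Big(\|u_m(t)-u(t)\|_1+|H(u_m(t))-H(u(t))|\Big)\to0,\qquad\int_0^TI(u_m)\to\int_0^T\|\nabla\sqrt u\|_2^2 .$$

(b) For every $R>0$ the limit $\lim_mT_m(R)$ exists, and it increases to $T^*$ as $R\to\infty$.

(c) If $T^*<\infty$, then $\sup_{t\le T^*}H(u_m(t))\to\infty$.

For the Dirichlet form of the next theorem, put

$$|w|_{h,0}^2=|w|_h^2+\sum_K\sum_{\sigma\subset\partial K\cap\partial\Omega}\frac{|\sigma|}{d_{K\sigma}}w_K^2.$$

**Theorem 2 (sharp discrete Moser inequality).** There is $C=C(\Omega,\zeta)$ such that, on every mesh satisfying (M2) and for all $w\in X_h$,

$$|w|_h\le1\ \Rightarrow\ \int_\Omega e^{2\theta(w-\bar w)^2}\le C,\qquad\quad |w|_{h,0}\le1\ \Rightarrow\ \int_\Omega e^{4\pi w^2}\le C .$$

Neither exponent can be increased along any sequence of meshes with $h\to0$.

For comparison, the seminorm in [HTZ] equals $\sqrt2\,|w|_h$ on these meshes.

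Define the free energy $E(u,v)=H(u)-\langle u,v\rangle+\frac12\|v\|_h^2$.

**Theorem 3 (exact critical mass).**

(a) $E(u^n,v^n)$ is nonincreasing for all $\delta>0$ and $\varepsilon\ge0$. Under (M2), if $u,v\in X_h$ and $u\ge0$ has mass $M\le4\theta$, then

$$\Big(1-\sqrt{\tfrac M{4\theta}}\Big)\Big(H(u)+\tfrac12|v|_h^2\Big)+\tfrac14\|v\|_2^2\le E(u,v)+C(\Omega,\zeta).$$

(b) If $M<4\theta$, Theorem 1(a) holds for every finite $T$. If also (M2) holds, then $H(u_m(t))+\|v_m(t)\|_h^2$ is bounded uniformly in $t>0$ and in large $m$.

(c) Let $M>4\theta$. Along every sequence of meshes with $h\to0$, the infimum of $E$ at mass $M$ tends to $-\infty$. If $\varepsilon=0$, there are data of mass $M$ whose discrete entropies diverge on a bounded time interval.

### Classical results used

- **(F1)** [G, §4.4]. If $z\in H^1$ is a weak solution of $-\Delta z=f\in L^{4/3}$ with homogeneous Neumann or homogeneous Dirichlet conditions, then $\|\nabla^2z\|_{4/3}+\|\nabla z\|_4\le C\|f\|_{4/3}$. Convexity is not needed, because every interior angle $\omega$ satisfies $\pi/\omega>1/2$.
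- **(F2)** [CY, Prop. 2.3], [Mo]. The supremum of $\int e^{\beta w^2}$ over $w\in H^1$ with $\bar w=0$ and $\|\nabla w\|_2\le1$ is finite exactly when $\beta\le2\theta$. Over $w\in H_0^1$ with $\|\nabla w\|_2\le1$, it is finite exactly when $\beta\le4\pi$.
- **(F3)** $BV(\Omega)$ embeds continuously in $L^2$ and compactly in $L^1$.

## 3. The hidden Fisher information

**Lemma 4.** Let $u_K,u_L>0$, $a=Dv$ and $J=\mathsf B(a)u_L-\mathsf B(-a)u_K$. Then

$$J\,D\log u\ge4(D\sqrt u)^2-Du\,Dv,\qquad J\,D(\log u-v)\ge0. \tag{3.1}$$

Also, $J=Du-\tilde u\,Dv$ for some $\tilde u$ between $u_K$ and $u_L$.

*Proof.* As in the original derivation of the flux [SG], $J$ is the constant for which

$$\rho'-a\rho=J\ \text{ on }[0,1],\qquad\rho(0)=u_K,\quad\rho(1)=u_L$$

has a solution. The function $e^{-as}\rho(s)$ is monotone, so $\rho>0$. Since $\rho''=a\rho'$, the function $\rho$ is monotone too. Integrating the equation gives the last claim, with $\tilde u=\int_0^1\rho$.

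Multiplying the equation by $\rho'/\rho$ and integrating gives

$$J\,D\log u=4\int_0^1|(\sqrt\rho)'|^2-a\,Du\ge4(D\sqrt u)^2-a\,Du .$$

Finally, $J\,D(\log u-v)=J\int_0^1(\rho'/\rho-a)=J^2\int_0^1\rho^{-1}\ge0$. ∎

Test (2.3) with $\log u^n$. Convexity of $H$ and (3.1) give

$$H(u^n)+4\delta I(u^n)\le H(u^{n-1})-\delta\langle u^n,\Delta_hv^n\rangle. \tag{3.2}$$

Condition (M1) gives

$$\sum_{\sigma\subset\partial K}|\sigma|d_\sigma\le2|K|/\xi. \tag{3.3}$$

Hence $\sum_\sigma|\sigma||D_\sigma(w^2)|\le C\|w\|_2|w|_h$ by Cauchy–Schwarz. With (F3), this yields the usual discrete inequality

$$\|w\|_4^2\le C\|w^2\|_{BV}\le C\|w\|_2\|w\|_h. \tag{3.4}$$

From now on constants do not depend on $m$. We discard finitely many $m$ so that the discrete masses lie in $[M/2,2M]$. Then $t\le CS_m(t)$, by Cauchy–Schwarz.

**Lemma 5.** For every $n\ge1$,

$$H(u^n)+\varepsilon_m\|v^n\|_h^2+\int_0^{t_n}\Big(I(u_m)+\|u_m\|_2^2+\|A_hv_m\|_2^2\Big)\le C\big(1+S_m(t_n)\big). \tag{3.5}$$

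If $H(u^j)\le\Lambda$ for $1\le j\le n$, then for every $k\ge2$,

$$\int_0^{t_n}\!\!\int_{\{u_m>4k\}}u_m^2\le\frac{C(1+\Lambda)}{\log k}\big(1+S_m(t_n)\big). \tag{3.6}$$

*Proof.* Testing (2.2) with $A_hv^n$ and summing gives

$$\varepsilon_m\|v^n\|_h^2+\int_0^{t_n}\|A_hv_m\|_2^2\le\varepsilon_m\|v^0\|_h^2+S_m(t_n).$$

By (3.4), $\|u^n\|_2^2\le C(1+I(u^n))$. Also $\|\Delta_hv\|_2\le\|A_hv\|_2$. Therefore

$$|\langle u^n,\Delta_hv^n\rangle|\le1+I(u^n)+C\|A_hv^n\|_2^2 .$$

Summing (3.2) now proves (3.5).

For (3.6) we truncate, as in [JL, BHN]. Let $g=(\sqrt{u^j}-\sqrt k)_+$. Then

$$\|g\|_2^2\le\int_{\{u^j>k\}}u^j\le\frac{\Lambda+2M}{\log k},\qquad\|g\|_h^2\le2M+I(u^j).$$

On $\{u^j>4k\}$ we have $(u^j)^2\le16g^4$. Apply (3.4) to $g$, sum over $j$, and use (3.5). ∎

The next lemma shows that the scheme cannot collapse instantaneously.

**Lemma 6.** For every $R>0$ there is $\gamma>0$ such that $T_m(R+1)-T_m(R)\ge\gamma$ for all large $m$.

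*Proof.* Put $a=T_m(R)$ and $b=T_m(R+1)$. On $(0,b]$, the function $\check u_m$ takes only the values $u^j$ with $t_j<b$. For these indices $S_m(t_j)\le R+1$. Splitting at the level $4k$ and using Lemma 5,

$$1=\int_a^b\|\check u_m\|_2^2\le\delta_m\|u_m^0\|_2^2+8kM(b-a)+\frac{C_R}{\log k}.$$

Fix $k$ so that the last term is at most $1/4$. The first term tends to zero by (D), which proves the claim. ∎

## 4. Two facts about the continuous problem

We need uniqueness and an entropy inequality for rough solutions on a possibly nonconvex polygon. Both rest on the following estimate.

**Lemma 7.** For $w\in\operatorname{dom}A$, we have $\|\nabla w\|_4^2\le C\|w\|_{H^1}\|Aw\|_2$. Consequently,

$$\|\nabla w\|_{L^4(Q_t)}^2\le C\|w\|_{L^\infty(0,t;H^1)}\|Aw\|_{L^2(Q_t)}. \tag{4.1}$$

*Proof.* For $0<r\le r_0(\Omega)$, choose discs $B_j$ with radii comparable to $r$ and bounded overlap, such that the concentric discs of half the radius cover $\Omega$. Choose them first at the vertices, then along the sides, then in the interior. In this way each $B_j\cap\Omega$ is a sector, half-disc or disc with the same centre as $B_j$.

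Let $\chi_j$ be a radial cutoff supported in $B_j$ and equal to one on $\frac12B_j$. It satisfies the Neumann condition on $\partial\Omega$. Apply (F1) to $\chi_j(w-c_j)$, where $c_j$ is the mean of $w$ on $B_j\cap\Omega$. The Hölder and Poincaré inequalities give

$$\|\nabla w\|_{L^4(\frac12B_j\cap\Omega)}\le Cr^{1/2}\|\Delta w\|_{L^2(B_j\cap\Omega)}+Cr^{-1/2}\|\nabla w\|_{L^2(B_j\cap\Omega)} .$$

Sum the fourth powers and take $r=r_0\|w\|_{H^1}/\|Aw\|_2$. ∎

**Lemma 8.** There is at most one solution on $[0,T]$. It satisfies

$$H(u(t))+4\int_0^t\|\nabla\sqrt u\|_2^2\ \ge\ H(u_0)-\int_0^t\langle u,\Delta v\rangle\qquad(0\le t\le T). \tag{4.2}$$

*Proof.* **A linear estimate.** Let $t\le1$, $U\in L^2(Q_t)$ and $G\in L^{4/3}(Q_t)$. Suppose that

$$\langle U(s),\varphi\rangle=\int_0^s\big(\langle U,\Delta\varphi\rangle+\langle G,\nabla\varphi\rangle\big)\qquad(s\le t,\ \varphi\in\operatorname{dom}A).$$

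We claim that

$$N(t):=\|U\|_{L^2(Q_t)}+\|A^{-1}U\|_{L^\infty(0,t;H^1)}\le C\|G\|_{L^{4/3}(Q_t)}. \tag{4.3}$$

Let $W$ be the projection of $A^{-1}U$ onto finitely many eigenfunctions of $A$. Then $W(0)=0$ and

$$\tfrac12\tfrac d{ds}\|W\|_{H^1}^2+\|AW\|_2^2=\|W\|_{H^1}^2+\langle G,\nabla W\rangle .$$

By Gronwall's inequality,

$$\|W\|^2_{L^\infty H^1}+\|AW\|^2_{L^2(Q_t)}\le C\|G\|_{L^{4/3}(Q_t)}\|\nabla W\|_{L^4(Q_t)}.$$

Use (4.1) and let the number of eigenfunctions tend to infinity. This proves (4.3).

**Uniqueness.** Every solution has $\nabla v\in L^4(Q_T)$ by (4.1), and $\nabla u,\,u\nabla v\in L^{4/3}(Q_T)$. So (2.1) extends to $\varphi\in\operatorname{dom}A\subset W^{1,4}$. For such $\varphi$ we have $\langle\nabla u,\nabla\varphi\rangle=-\langle u,\Delta\varphi\rangle$.

Given two solutions, let $U=u_1-u_2$ and $V=v_1-v_2$. Then

$$\|V\|_{L^\infty(0,t;H^1)}+\|AV\|_{L^2(Q_t)}\le C_\varepsilon N(t).$$

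For $\varepsilon=0$ this holds because $V=A^{-1}U$. For $\varepsilon>0$ it follows by testing $\varepsilon V_t+AV=U$ with $AV$.

Apply (4.3) with $G=U\nabla v_1+u_2\nabla V$, and use (4.1):

$$N(t)\le C\big(\|\nabla v_1\|_{L^4(Q_t)}+\|u_2\|_{L^2(Q_t)}\big)N(t).$$

The factor is less than one on all sufficiently short time intervals. Iterating gives $U=V=0$.

**Proof of (4.2).** Choose $s\in(0,t)$ with $u(s)\in L^2$; almost every $s$ qualifies. Consider the linear no-flux problem

$$z_t=\Delta z-\operatorname{div}(z\nabla v),\qquad z(s)=u(s).$$

It has a solution in $C([s,T];L^2)\cap L^2(s,T;H^1)$. Indeed, this space embeds in space-time $L^4$, and $\|z\nabla v\|_{L^2}\le\|z\|_{L^4}\|\nabla v\|_{L^4}$, so the contraction principle applies on short intervals.

By (4.3) with $U=u-z$ and $G=U\nabla v$, we get $z=u$. Thus $u\in L^2(s,T;H^1)$ and $u_t\in L^2(s,T;(H^1)')$. Test the equation with $\log(u+\eta)$ and let $\eta\downarrow0$:

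$$H(u(t))+4\int_s^t\|\nabla\sqrt u\|_2^2=H(u(s))-\int_s^t\langle u,\Delta v\rangle .$$

Let $s\downarrow0$ and use the weak lower semicontinuity of $H$. ∎

## 5. Proof of Theorem 1

Let $\Diamond_\sigma$ be the union of the two triangles with base $\sigma$ and apexes $x_K,x_L$. Its area is $|\sigma|d_\sigma/2$. For an edge function $g$, let $\vec g=2g_\sigma\nu_\sigma/d_\sigma$ on $\Diamond_\sigma$ and $\vec g=0$ elsewhere. Put $\nabla_hw=\overrightarrow{Dw}$. Then

$$\|\vec g\|_1=\sum_\sigma|\sigma||g_\sigma|,\qquad\|\nabla_hw\|_2^2=2|w|_h^2 .$$

For smooth $\varphi$, Taylor's formula gives

$$\Big|\sum_\sigma\tau_\sigma g_\sigma D_\sigma\varphi_h-\langle\vec g,\nabla\varphi\rangle\Big|\le C_\varphi h\|\vec g\|_1. \tag{5.1}$$

By (3.4), a sequence bounded in $\|\cdot\|_h$ is bounded in $BV\cap L^4$, and hence precompact in $L^2$. The next lemma is standard.

**Lemma 9.** Suppose that $w_m\rightharpoonup w$ in $L^2(Q_T)$ and that $\int_0^T|w_m|_h^2$ is bounded. Then $\nabla_hw_m\rightharpoonup\nabla w$ in $L^2(Q_T)$. For smooth $\varphi(t,x)$,

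$$\int_0^T[w_m,\varphi_h]\to\int_0^T\langle\nabla w,\nabla\varphi\rangle,\qquad\text{and}\qquad\liminf_m\int_0^T|w_m|_h^2\ge\int_0^T\|\nabla w\|_2^2 .$$

In particular, $|\varphi_h|_h\to\|\nabla\varphi\|_2$ for smooth $\varphi(x)$.

*Proof.* For a smooth vector field $\psi$ with compact support in $\Omega$,

$$-\langle w_m,\operatorname{div}\psi\rangle=\sum_\sigma D_\sigma w_m\int_\sigma\psi\cdot\nu_\sigma=\langle\nabla_hw_m,\psi\rangle+O(h\|\nabla_hw_m\|_1).$$

This identifies the weak limit. The second claim follows from (5.1). Taking $w_m=\varphi_h$ in it gives the last claim. For lower semicontinuity, use $|w_m|_h^2\ge2[w_m,\varphi_h]-|\varphi_h|_h^2$ and let $\varphi\to w$ in $L^2(0,T;H^1)$. ∎

This lemma provides data $v_m^0$ satisfying (D). Define them by

$$\langle A_hv_m^0,z\rangle=\langle\nabla v_0,\nabla_hz\rangle+\langle v_0,z\rangle\qquad\text{for all }z\in X_h.$$

Then $\|v_m^0\|_h\le\sqrt2\|v_0\|_{H^1}$, and taking $z=\varphi_h$ identifies every limit point as $v_0$.

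**Proposition 10.** Let $0<T<T'$, and suppose that $S_m(T')$ is bounded along a subsequence. Then there is a solution on $[0,T]$. Along that subsequence, the convergences in Theorem 1(a) hold and $\check u_m\to u$ in $L^2(Q_T)$.

*Proof.* By uniqueness, we may pass to further subsequences. Lemma 5 gives uniform bounds for all $t_n\le T'$. So Steps 1–3 apply equally on an interval slightly longer than $[0,T]$, which lets us round times up to grid times.

**Step 1: compactness of $u_m$.** Lemma 4, (3.3) and (3.4) give

$$\|\vec J\|_1\le C\big(I(u_m)^{1/2}+\|u_m\|_2|v_m|_h\big).$$

Since $|v_m|_h\le\|A_hv_m\|_2$, Lemma 5 bounds the integral of $\|\vec J\|_1$ over any time interval of length $\ell$ by

$$\omega(\ell)=C\inf_{k\ge2}\big(k\ell+1/\log k\big)^{1/2}.$$

This tends to zero as $\ell\to0$.

Let $Y=H^3(\Omega)'$. Functions in $H^3(\Omega)$ extend to Lipschitz functions on $\mathbb R^2$, so (2.3) gives

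$$\|u_m(t)-u_m(s)\|_Y\le C\big(\omega(|t-s|+\delta_m)+h_m\big).$$

The space $L^1$ embeds compactly in $Y$. By the Arzelà–Ascoli argument, a subsequence converges uniformly in $Y$ to some $u\in C([0,T];Y)$. The entropy bound and the Dunford–Pettis theorem show that $u$ is weakly continuous in $L^1$, has bounded entropy, and satisfies

$$u_m(s_m)\rightharpoonup u(t)\text{ in }L^1\qquad\text{whenever }s_m\to t. \tag{5.2}$$

By (3.4), $u_m$ is bounded in $L^2(0,T;BV)$. Ehrling's inequality $\|w\|_1\le\eta\|w\|_{BV}+C_\eta\|w\|_Y$ therefore gives convergence in $L^1(Q_T)$.

By (3.6), the functions $u_m^2$ are uniformly integrable. Hence $u_m\to u$ in $L^2(Q_T)$. Since $\check u_m$ is a time translate of $u_m$ and $\delta_m\|u_m^0\|_2^2\to0$, also $\check u_m\to u$ in $L^2(Q_T)$. Finally, Lemma 9 gives $\nabla_h\sqrt{u_m}\rightharpoonup\nabla\sqrt u$ in $L^2(Q_T)$.

**Step 2: the equation for $v$.** Extract weak $L^2(Q_T)$ limits of $v_m$ and $A_hv_m$. By Lemma 9 they have the form $v$ and $Av$, with $v\in L^2(0,T;\operatorname{dom}A)$, and $\nabla_hv_m\rightharpoonup\nabla v$. Summing (2.2) and passing to the limit gives

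$$\varepsilon(v(t)-v_0)=\int_0^t(u-Av).$$

If $\varepsilon>0$, then $v\in H^1(0,T;L^2)\cap L^2(0,T;\operatorname{dom}A)\subset L^\infty(0,T;H^1)$. If $\varepsilon=0$, then

$$\|v\|_{H^1}=\|u\|_{(H^1)'}\le C(1+H(u)),$$

by (F2) and the inequality $ab\le a\log a-a+e^b$.

**Step 3: the equation for $u$.** Let $\hat u_\sigma=\frac14(\sqrt{u_K}+\sqrt{u_L})^2$. By Lemma 4,

$$\vec J=2\sqrt{\hat u}\,\nabla_h\sqrt{u_m}-\tilde u\,\nabla_hv_m .$$

Let $u_m^*$ denote either $\hat u$ or $\tilde u$ on the diamonds, extended by $u_m$ elsewhere. On $\Diamond_\sigma$ it lies between $u_K$ and $u_L$. Therefore

$$\|\sqrt{u_m^*}-\sqrt{u_m}\|_2^2\le2h_m^2I(u_m),$$

and $(u_m^*)^2$ is uniformly integrable by (3.3) and (3.6). Thus $u_m^*\to u$ in $L^2(Q_T)$.

It follows that $\vec J\rightharpoonup\nabla u-u\nabla v$ in $L^1(Q_T)$. Test (2.3) with $\varphi_h$, sum in time, and use (5.1) and (5.2). This gives (2.1), so $(u,v)$ is a solution.

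**Step 4: strong convergence of $v_m$.** If $\varepsilon>0$, then $\|v_m(t)\|_h\le C$ by (3.5). Also $\|v_m(t)-v_m(s)\|_2\le C(|t-s|+\delta_m)^{1/2}$ by (2.2). So the Arzelà–Ascoli argument applies in $L^2$.

If $\varepsilon=0$, testing (2.2) with $v^n$ gives

$$\limsup_m\int_0^T\|v_m\|_h^2\le\int_0^T\langle u,v\rangle=\int_0^T\|v\|_{H^1}^2 .$$

With Lemma 9, this yields $\limsup\|v_m\|_{L^2(Q_T)}\le\|v\|_{L^2(Q_T)}$. So the weak convergence is strong.

**Step 5: uniform convergence.** Let $s_m\to t\in[0,T]$. We may assume that the $s_m$ are grid times. Summing (3.2) gives

$$H(u_m(s_m))+4\int_0^{s_m}I(u_m)\le H(u_m^0)-\int_0^{s_m}\langle u_m,\Delta_hv_m\rangle .$$

In space-time $L^2$, $u_m$ converges strongly and $\Delta_hv_m$ converges weakly. So the right side converges to $H(u_0)-\int_0^t\langle u,\Delta v\rangle$. By (4.2), this limit is at most

$$H(u(t))+4\int_0^t\|\nabla\sqrt u\|_2^2 .$$

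Both terms on the left are lower semicontinuous, by (5.2) and Lemma 9. Hence each converges to its continuous counterpart. This is where the exact constants in Lemma 4 are needed.

Now apply the elementary inequality

$$\tfrac14\|\sqrt f-\sqrt g\|_2^2\le H(f)+H(g)-2H\big(\tfrac{f+g}2\big)$$

to $f=u_m(s_m)$ and $g=u(t)$. By weak lower semicontinuity of $H$, the right side tends to zero. So $u_m(s_m)\to u(t)$ in $L^1$. The sequence $s_m\to t$ was arbitrary, so $u_m$ and $H(u_m)$ converge uniformly on $[0,T]$. ∎

*Proof of Theorem 1.* Let $T^*$ be the supremum of the times $T$ for which a solution exists on $[0,T]$, with $T^*=0$ if there are none. By Lemma 8, these solutions fit together.

Fix $R>0$. Since $T_m(R)\le CR$, the sequence $T_m(R)$ has limit points. Take any subsequence along which $T_m(R)\to t_R$. By Lemma 6, $S_m(t_R+2\gamma/3)\le R+1$ for large $m$.

Proposition 10 then gives a solution on $[0,t_R+\gamma/2]$. In particular $t_R<T^*$, so $T^*>0$. The strong convergence of $\check u_m$ gives

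$$S(t_R)=R,\qquad\text{where }S(t)=\int_0^t\|u\|_2^2 .$$

The function $S$ is strictly increasing, so $t_R$ does not depend on the subsequence. Since $R$ was arbitrary, $S$ is a bijection from $[0,T^*)$ onto $[0,\infty)$, and $T_m(R)\to S^{-1}(R)$. This proves (b).

Given $T<T'<T^*$, choose $R>S(T')$. Then $S_m(T')\le R$ for large $m$, and Proposition 10 proves (a).

For (c), suppose that $H(u_m)\le\Lambda$ on $[0,T^*]$ along a subsequence. Let $t_n$ be the first grid time with $t_n\ge T^*$. By (3.6),

$$S_m(t_n)\le\delta_m\|u_m^0\|_2^2+8kMt_n+\frac{C(1+\Lambda)}{\log k}\big(1+S_m(t_n)\big).$$

Choosing $k$ large gives $S_m(T^*)\le R$ for some fixed $R$. Then $T_m(R)\ge T^*$ along the subsequence, which contradicts $S^{-1}(R)<T^*$. ∎

## 6. Proof of Theorem 2

Lifting $X_h$ into $H^1$ with a constant larger than one would lose the sharp exponent. We show that a lifting with constant exactly one exists if a bounded remainder is allowed.

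**Proposition 11.** Under (M2), there is $\kappa=\kappa(\Omega,\zeta)$ such that every $w\in X_h$ can be written as

$$w-\bar w=\Pi W+b,\qquad W\in H^1,\quad\bar W=0,\qquad\|\nabla W\|_2^2+\frac{\|b\|_\infty^2}{4\kappa}\le|w|_h^2 .$$

Likewise, $w=\Pi W+b$ with $W\in H_0^1$, and the same bound holds with $|w|_{h,0}^2$ on the right.

*Proof.* **Step 1: a dual estimate.** Let $f\in X_h$ have mean zero. Let $z=z_f$ be the mean-zero Neumann solution of $-\Delta z=f$. We claim that

$$\langle f,w\rangle^2\le|w|_h^2\big(\|\nabla z\|_2^2+\kappa\|f\|_1^2\big)\qquad\text{for all }w\in X_h. \tag{6.1}$$

As in Thomson's principle, we use the exact fluxes $\Phi_\sigma=\int_\sigma\nabla z\cdot\nu_\sigma$. They are well defined by (F1). The divergence theorem on each cell gives

$$\langle f,w\rangle=\sum_\sigma\Phi_\sigma D_\sigma w,\qquad\text{so}\qquad\langle f,w\rangle^2\le|w|_h^2\sum_\sigma\frac{\Phi_\sigma^2}{\tau_\sigma}.$$

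Put $r_\sigma=\Phi_\sigma-\tau_\sigma D_\sigma z_h$. The same identity with $w=z_h$, together with $\langle f,z\rangle=\|\nabla z\|_2^2$, gives

$$\sum_\sigma\frac{\Phi_\sigma^2}{\tau_\sigma}=\|\nabla z\|_2^2+\langle f,z_h-z\rangle+\sum_\sigma\frac{\Phi_\sigma r_\sigma}{\tau_\sigma}. \tag{6.2}$$

We estimate the last two terms. Let $p_K$ be the mean of $\nabla z$ on $K$, and set

$$e_K=\|\nabla^2z\|_{L^{4/3}(K)},\qquad n_K=\|\nabla z\|_{L^4(K)} .$$

By convexity and (M2), the rescaled cells $h^{-1}K$ are uniformly bi-Lipschitz images of a disc. So the trace, Sobolev–Poincaré and Morrey inequalities hold with uniform constants:

$$\|\nabla z-p_K\|_{L^2(\partial K)}+\|\nabla z-p_K\|_{L^4(K)}\le Ce_K,\qquad\operatorname{osc}_Kg\le Ch^{1/2}\|\nabla g\|_{L^4(K)}. \tag{6.3}$$

Fix $\sigma=\bar K\cap\bar L$ and write $e=e_K+e_L$. The trace bound gives

$$\big|\Phi_\sigma-|\sigma|\,p_K\cdot\nu_\sigma\big|\le C|\sigma|^{1/2}e_K,\qquad|p_K-p_L|\le C|\sigma|^{-1/2}e .$$

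Choose $y\in\sigma$. Apply (6.3) to $z-p_K\cdot x$ on $K$ and to $z-p_L\cdot x$ on $L$. Since $|\sigma|\le h$,

$$\begin{aligned}D_\sigma z_h&=p_K\cdot(y-x_K)+p_L\cdot(x_L-y)+O(h^{1/2}e)\\&=d_\sigma\,p_K\cdot\nu_\sigma+O\big(h|\sigma|^{-1/2}e\big).\end{aligned}\tag{6.4}$$

We have $\zeta h\le d_\sigma\le2h$ and $|p_K|\le Ch^{-1/2}n_K$. Hence

$$|r_\sigma|\le C|\sigma|^{1/2}e,\qquad|\Phi_\sigma|\le C|\sigma|^{1/2}(n_K+e_K),$$

and therefore

$$\frac{|\Phi_\sigma r_\sigma|}{\tau_\sigma}\le Ch\,(n_K+e_K)(e_K+e_L).$$

By (M2), each cell has a bounded number of neighbours. Hölder's inequality for sums, the inclusion $\ell^{4/3}\subset\ell^4$, and (F1) give

$$\sum_\sigma\frac{|\Phi_\sigma r_\sigma|}{\tau_\sigma}\le Ch\big(\|\nabla z\|_4+\|\nabla^2z\|_{4/3}\big)\|\nabla^2z\|_{4/3}\le Ch\|f\|_{4/3}^2 .$$

By (6.3), $\|z_h-z\|_4\le Ch\|\nabla z\|_4$. So $|\langle f,z_h-z\rangle|\le Ch\|f\|_{4/3}^2$ as well.

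Finally, $\|f\|_\infty\le Ch^{-2}\|f\|_1$ by (M2), and thus

$$h\|f\|_{4/3}^2\le h\|f\|_1^{3/2}\|f\|_\infty^{1/2}\le C\|f\|_1^2 .$$

Inserting these bounds in (6.2) proves (6.1).

**Step 2: duality.** Equip $\{z\in H^1:\bar z=0\}\times X_h$ with the norm $(\|\nabla z\|_2^2+\kappa\|f\|_1^2)^{1/2}$. By (6.1), the functional $(z_f,f)\mapsto\langle f,w\rangle$ has norm at most $|w|_h$ on the subspace of such pairs.

By the Hahn–Banach theorem, there are a mean-zero $W\in H^1$ and $b_0\in X_h$ such that

$$\|\nabla W\|_2^2+\kappa^{-1}\|b_0\|_\infty^2\le|w|_h^2$$

and, for all mean-zero $f\in X_h$,

$$\langle f,w\rangle=\langle\nabla z_f,\nabla W\rangle+\langle f,b_0\rangle=\langle f,\Pi W+b_0\rangle .$$

Taking $b=b_0-\bar b_0$ gives the first statement.

**The Dirichlet case.** Allow all $f\in X_h$ and take $z_f,W\in H_0^1$. Include the boundary edges in all sums, with $w_L=0$, $d_\sigma=d_{K\sigma}$, and $\nu_\sigma$ the outer normal.

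On a boundary edge, $z$ and its tangential derivative vanish. By (6.3), the tangential component of $p_K$ is then $O(|\sigma|^{-1/2}e_K)$. For $y\in\sigma$,

$$D_\sigma z_h=z(y)-z(x_K)=d_\sigma\,p_K\cdot\nu_\sigma+O\big(h|\sigma|^{-1/2}e_K\big).$$

This is (6.4). The rest of the proof is unchanged, with $b=b_0$. ∎

*Proof of Theorem 2.* Let $|w|_h\le1$, and decompose $w$ by Proposition 11. Set $\hat W=W/\|\nabla W\|_2$, or $\hat W=0$ if $W=0$. By Cauchy–Schwarz, pointwise,

$$(w-\bar w)^2\le\Big(\|\nabla W\|_2^2+\frac{\|b\|_\infty^2}{4\kappa}\Big)\big((\Pi\hat W)^2+4\kappa\big)\le(\Pi\hat W)^2+4\kappa .$$

Jensen's inequality on each cell and (F2) give

$$\int e^{2\theta(w-\bar w)^2}\le e^{8\theta\kappa}\int e^{2\theta\hat W^2}\le C .$$

If $\beta>2\theta$, then (F2) and density give smooth mean-zero functions $\varphi$ with $\|\nabla\varphi\|_2<1$ and $\int e^{\beta\varphi^2}$ arbitrarily large. By Lemma 9, $|\varphi_h|_h\le1$ for small $h$. Since $\varphi_h\to\varphi$ uniformly, the exponent is optimal.

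The Dirichlet case is identical, using $\varphi\in C_c^\infty(\Omega)$ for optimality. ∎

## 7. Proof of Theorem 3

**(a)** The function $v^n$ minimizes $E(u^{n-1},\cdot)+\frac\varepsilon{2\delta}\|\cdot-v^{n-1}\|_2^2$. So $E(u^{n-1},v^n)\le E(u^{n-1},v^{n-1})$. By convexity, (2.3) and (3.1),

$$E(u^n,v^n)-E(u^{n-1},v^n)\le\langle u^n-u^{n-1},\log u^n-v^n\rangle\le0 .$$

For the lower bound we follow [GZ, NSY]. Theorem 2 and Young's inequality give

$$\log\int e^{w-\bar w}\le\frac{|w|_h^2}{8\theta}+C. \tag{7.1}$$

Jensen's inequality gives $\langle u,w\rangle\le\int u\log(u/M)+M\log\int e^w$. Take $w=(v-\bar v)/\mu$ with $\mu=\sqrt{M/(4\theta)}$. Then

$$\langle u,v-\bar v\rangle\le\mu\big(H(u)+\tfrac12|v|_h^2\big)+C. \tag{7.2}$$

Since $M\bar v\le\frac14\|v\|_2^2+M^2/|\Omega|$, this proves (a).

**(b)** Under (M2), the initial energies are bounded above, by (D) and by (7.2) applied to $-v_m^0$. Part (a) then gives the uniform bound. Meshes satisfying (M2) exist, so Theorem 1(c) forces $T^*=\infty$. The time $T^*$ does not depend on the meshes. Hence Theorem 1(a) holds for all finite $T$ under (M1) alone.

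**(c), the energy.** For $u=Me^v/\int e^v$,

$$E(u,v)=\tfrac12\|v\|_h^2-M\log\int e^v+C(M,\Omega). \tag{7.3}$$

Place a vertex of angle $\theta$ at the origin. Choose coordinates and $r>0$ so that $\Omega\cap B_{4r}=\Sigma\cap B_{4r}$, where $\Sigma=\{x\in\mathbb C:0<\arg x<\theta\}$.

For $v=4\min\{\log_+(r/|x|),\ell\}$, the continuous version of (7.3) is at most $(8\theta-2M)\ell+C$. This tends to $-\infty$ as $\ell\to\infty$. Smooth approximation and Lemma 9 prove the first claim.

**(c), the dynamics.** Let $\varepsilon=0$. By Theorem 1(c), it suffices to find data with $T^*<\infty$. We adapt Nagai's moment argument [N] to the corner. Constants may depend on $M$.

Let $\varphi$ be smooth, radial and nondecreasing in $|x|$, equal to $|x|^2$ on $B_r$, and constant outside $B_{2r}$. Write $\nabla\varphi=g(|x|)x$ and $P(t)=\langle u(t),\varphi\rangle$. The mass outside $B_r$ is at most $P/r^2$, and $\int u|\nabla\varphi|\le C\sqrt P$. Since $\varphi$ satisfies the Neumann condition,

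$$P'\le4M+CP+\int u\nabla v\cdot\nabla\varphi. \tag{7.4}$$

Put $\alpha=\pi/\theta>1$, $X=x^\alpha$ and $Y=y^\alpha$. The Neumann function of $\Sigma$ is

$$\mathcal N(x,y)=-\tfrac1{2\pi}\big(\log|X-Y|+\log|X-\overline Y|\big),$$

where the bar denotes complex conjugation. Integrating the derivative of $X\mapsto X^{1/\alpha}$ along the segment $[X,Y]$ gives $|x-y|\le C|x|^{1-\alpha}|X-Y|$. Hence $|\nabla_x\mathcal N|\le C/|x-y|$.

Fix a time at which $u\in L^2$. On $\Sigma'=\Sigma\cap B_{3r}$, write

$$v=\int_{\Sigma'}\mathcal N(\cdot,y)u(y)\,dy-\int_{\Sigma'}\mathcal N(\cdot,y)v(y)\,dy+z .$$

By (F1) and duality, $\|v\|_4\le CM$. So the second integral has bounded gradient.

The function $z$ is harmonic, is bounded in $L^1(\Sigma')$, and satisfies the weak Neumann condition on the two radii. In the variable $X$, it extends by even reflection to a harmonic function on a disc. Interior estimates on an annulus, the maximum principle and $\alpha>1$ give $|\nabla z|\le C$ on $\Sigma\cap B_{2r}$. These two terms therefore contribute at most $C\sqrt P$ to (7.4).

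By symmetrization, the first integral contributes $\frac12\iint_{\Sigma'\times\Sigma'}\Gamma(x,y)u(x)u(y)$, where

$$\Gamma(x,y)=-\frac\alpha{2\pi}\sum_{Z\in\{Y,\overline Y\}}\operatorname{Re}\frac{g(|x|)X-g(|y|)Z}{X-Z}.$$

The map $X\mapsto g(|X|^{1/\alpha})X$ is Lipschitz, so $\Gamma$ is bounded. For $x,y\in B_r$ we have $g=2$, and thus $\Gamma=-2/\theta$. Altogether,

$$P'\le4M-\frac{M^2}\theta+C\big(P+\sqrt P\big).$$

Since $M>4\theta$, choose $u_0$ concentrated so close to the vertex that the right side is negative at $t=0$. Then $P$ decreases at least linearly. As $P\ge0$, this forces $T^*<\infty$. ∎

### Condition (M2) cannot be weakened to (M1)

Let $\Omega=(0,1)^2$, $q\ge2$ and $1/a\in\mathbb N$. Take the tensor mesh with nodes

$$0,\ aq^{-N},\dots,\ aq^{-1},\ a,\ 2a,\dots,\ 1$$

in each direction, and let $x_K$ be the cell centres. It satisfies (M1) with $\xi=1/(1+q)$, and $h\le\sqrt2a$.

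For $w=\sum_{i=1}^N\mathbf 1_{(0,aq^{-i})^2}$, direct computation gives

$$|w|_h^2\le\frac{4N}{q-q^{-1}},\qquad\|w\|_2\le1.$$

Taking $v=(4\log q)\,w$ in (7.3) yields

$$E\le2N\log q\,\Big(\frac{16\log q}{q-q^{-1}}-M\Big)+C(q,a,M).$$

For any $M>0$ and large $q$, this tends to $-\infty$ as $N\to\infty$. So (7.1) and the lower bound in Theorem 3(a) fail on these meshes. Theorem 1 still applies to them as $a\to0$, because its proof does not use the free energy.
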